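\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\hU}{\hat{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
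\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\grass}{Grass}

\title[Characters in Grosshans theory]{The range of characters in Grosshans theory for graded unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a unipotent subgroup of a complex reductive group $G$, graded by a one-parameter subgroup, and let $H=U\rtimes\CC^*$. Given a linear action of $G$ on a projective variety, we read off from the moment polytope a half-line of rational characters of $H$. After twisting by any of them the $H$-invariants are finitely generated, they define a good quotient of the semistable locus, and the Hilbert--Mumford criterion holds. For the subgroups of $\SL(n)$ generated along the first row, which were studied by B\'erczi and Kirwan, the resulting bound is optimal for every weight vector and every weight polytope. On spaces of matrices we find the exact bound for each such group; for jet differentials of order $n$ it is reached when the weighted degree is $2-1/n$ times the degree. A commutative example in $\SL(18)$ shows that finite generation can fail as soon as the bound is passed, and that on some varieties no twist gives a finitely generated algebra with a quotient of positive dimension.
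\end{abstract}

\maketitle

\section{Introduction}

For a linear action of a complex reductive group on a projective variety, geometric invariant theory (GIT) \cite{GIT} provides a finitely generated algebra of invariants. It also describes the associated projective variety as the semistable locus modulo the relation that orbit closures meet. For a non-reductive group either property can fail \cite{DK}. Grosshans theory \cite{Gr} restores the first for certain subgroups of a reductive group $G$, when the action extends to $G$, but it does not restore the second. B\'erczi and Kirwan \cite{BK} proposed to recover both, for a class of groups with graded unipotent radical, by twisting the linearisation by a suitable character. In this paper we ask which characters are suitable.

Let $G$ be a connected complex reductive group and $\lambda:\CC^*\to G$ a one-parameter subgroup. Let $U\neq\{1\}$ be a closed unipotent subgroup normalised by $\lambda$, such that all the weights of $\lambda$ on $\lieu=\mathrm{Lie}\,U$ are positive, and put $H=U\rtimes\CC^*$. Suppose that $G$ acts linearly on an irreducible projective variety $X$ with respect to an ample line bundle $L$. Write
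\[
R=\bigoplus_{m\ge0}R_m,\qquad R_m=H^0(X,L^{\otimes m})=\bigoplus_w R_{m,w},
\]
where $\lambda(t)$ acts on $R_{m,w}$ by $t^w$. For $m>0$ we say that a nonzero element of $R_{m,w}$ has \emph{slope} $w/m$. A rational character of $H$ is a rational number $\theta$, and we put
\[
A^\theta=\bigoplus_{w=m\theta}R_{m,w}^U,\qquad A^{\ge\theta}=\bigoplus_{w\ge m\theta}R_{m,w}^U .
\]
Thus $A^\theta$ is the algebra of $H$-invariants for the twisted linearisation, while $A^{\ge\theta}$ is the algebra which arises when $X$ is replaced by $X\times\PP^1$ as in \cite[Remark 1.3]{BK}. Let $X^{ss}$ be the set of points where some homogeneous element of $A^\theta$ of positive degree is nonzero, and let $\phi:X^{ss}\to\Proj A^\theta$ be the natural morphism.

For $x\in X$ let $w^-(x)$ and $w^+(x)$ be the least and the greatest slope of a bihomogeneous element of $R$ which is nonzero at $x$. For a rational one-parameter subgroup $\nu$ of $G$ let $h(\nu)$ be the greatest value of $w/m$, where $m>0$ and $w$ is a weight of $\nu$ on $R_m$. If $L$ is very ample this is the greatest weight of $\nu$ on $H^0(X,L)$, so $h$ is the support function of the weight polytope.

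The groups of \cite{BK} are the following. Fix integers $1=\omega_1<\omega_2\le\dots\le\omega_n$ with sum $|\omega|$. A subgroup $\hU=U\rtimes\CC^*$ of $\GL(n)$ is \emph{generated along the first row} if it has the form
\begin{equation}\label{firstrow}
\hU=\left\{\begin{pmatrix}
a_1&a_2&a_3&\cdots&a_n\\
0&a_1^{\omega_2}&p_{2,3}(a)&\cdots&p_{2,n}(a)\\
\vdots&&\ddots&&\vdots\\
0&0&0&\cdots&a_1^{\omega_n}
\end{pmatrix}:a\in\CC^*\times\CC^{n-1}\right\}
\end{equation}
for polynomials $p_{i,j}$, where $U$ is given by $a_1=1$ and $\CC^*$ is the diagonal subgroup. The motivating example is the group $\GG_n$ of $n$-jets of reparametrisations of $(\CC,0)$, which has $\omega_j=j$. For a group \eqref{firstrow} we take $G=\SL(n)$ and the diagonal one-parameter subgroups with weights
\[
\lambda=(\lambda_1,\dots,\lambda_n),\quad\lambda_j=|\omega|-n\omega_j,\qquad
\lambda^\flat=\Big(\frac{\lambda_1+\lambda_2}2,\frac{\lambda_1+\lambda_2}2,\lambda_3,\dots,\lambda_n\Big).
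\]
Up to finite central subgroups, $H$ is the group called $\tilde U$ in \cite{BK}.

Theorem 1.1 of \cite{BK} asserts that $A^\theta$ is finitely generated and $\phi$ is a categorical quotient when the character is `well-adapted'. The argument in \cite[\S5.4]{BK} uses a linearisation $L^{(p,q)}_\chi$ with $p\gg q$, which amounts to taking $\theta$ large in comparison with $L$. Some dependence on $L$ is necessary (Remark \ref{literal}). Its precise form matters, because $A^\theta=\CC$ as soon as $\theta>h(\lambda)$. Our first result gives the optimal bound in terms of the weights.

\begin{theorem}\label{main}
Let $\hU$ be generated along the first row, and let $\SL(n)$ act linearly on a projective variety $X$ with respect to an ample line bundle. The following hold for every rational $\theta>h(\lambda^\flat)$, and {\rm(i)} also holds for $\theta=h(\lambda^\flat)$.
\begin{enumerate}
\item[(i)] The algebras $A^\theta$ and $A^{\ge\theta}$ are finitely generated.
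\item[(ii)] The morphism $\phi:X^{ss}\to\Proj A^\theta$ is a good quotient by $H$. In particular it is a surjective categorical quotient, and two points have the same image exactly when their orbit closures meet in $X^{ss}$.
\item[(iii)] We have $X^{ss}=\{x: w^-(ux)\le\theta\le w^+(ux)\text{ for all }u\in U\}$. The subset $X^s$ defined by the strict inequalities is open, and $\phi$ restricts to a geometric quotient from $X^s$ onto an open subset of $\Proj A^\theta$.
\item[(iv)] The projective variety $\Proj A^{\ge\theta}$ has an open subset which is a geometric quotient of $\{x:w^+(x)>\theta\}$ by $U$.
\end{enumerate}
The bound cannot be lowered. For every $n\ge3$, every $(\omega_1,\dots,\omega_n)$ and every non-trivial representation $E$ of $\SL(n)$, there are a group \eqref{firstrow} with these weights and a variety $X$ with the weight polytope of $E$ such that $\phi$ is not surjective for any rational $\theta$ with $0<\theta<h(\lambda^\flat)$.
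\end{theorem}

We deduce (i)--(iv) from a result which needs no hypothesis on the embedding of $U$. Choose a maximal torus $T$ containing the image of $\lambda$, and a Borel subgroup $B=TN$ for which $\lambda$ is dominant; then $U\subseteq N$. For a set $I$ of simple roots let $Q_I^-$ be the parabolic subgroup containing the opposite Borel subgroup $B^-$ whose Levi subgroup has as simple roots those \emph{not} in $I$. Call $I$ \emph{transverse} if
\[
\lieu\cap\mathrm{Lie}\,Q_I^-=0\qquad\text{and}\qquad\pair\alpha\lambda>0\ \text{ for all }\alpha\in I .
\]
The set of all simple roots with $\pair\alpha\lambda>0$ is always transverse. Let $\Delta$ be the moment polytope of $X$ \cite{Br}: it is the convex hull of the points $\mu/m$ such that the irreducible module $V_\mu$ of highest weight $\mu$ occurs in $R_m$. Writing $s_\alpha$ for the reflection in $\alpha$, put
\begin{equation}\label{threshold}
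\tau_I(\mu)=\max_{\alpha\in I}\pair{s_\alpha\mu}\lambda,\qquad
\theta_0=\max_{\mu\in\Delta}\ \min_{I\text{ transverse}}\tau_I(\mu).
\end{equation}

\begin{theorem}\label{general}
For arbitrary $G$, $\lambda$, $U$ and $X$ as above, conclusions {\rm(i)--(iv)} of Theorem \ref{main} hold for every rational $\theta>\theta_0$, and {\rm(i)} also holds for $\theta=\theta_0$.
\end{theorem}

For the reparametrisation group this gives an interval below $h(\lambda)$ whose relative size does not depend on $X$.

\begin{corollary}\label{jets}
Let $\hU=\GG_n$ with $n\ge3$. Then {\rm(i)--(iv)} hold for every projective $\SL(n)$-variety with an ample linearisation whenever $\theta>\big(1-\frac{12}{n^3-n}\big)h(\lambda)$.
\end{corollary}

The closest work since \cite{BK} is the $\hU$-theorem of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK1,BDHK2}; see also \cite{BJK}. It does not need an action of $G$. Instead it assumes a condition on stabilisers in $U$, and it gives finite generation when $\theta$ lies in an interval of unspecified length just below $h(\lambda)$, inside the extreme GIT chamber for $\CC^*$. Hamilton, Hoskins and Jackson \cite{HHJ} construct the quotient for this chamber in greater generality, by gluing local quotients. The intervals in Theorems \ref{main} and \ref{general} are explicit and are not confined to one chamber. For example, on a product of $r$ copies of the projective space of row vectors, with $L=\calo(1,\dots,1)$, the interval $(h(\lambda^\flat),h(\lambda))$ contains the walls $r\lambda_1-j(\lambda_1-\lambda_2)$ for $0<j<r/2$.

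On the variety which is relevant to jet differentials we can find the exact bound for each individual group. Let $M_{d,n}$ be the space of $d\times n$ matrices, with $\GL(n)$ acting on functions by $(gf)(x)=f(xg)$, and take $X=\PP(M_{d,n})$ and $L=\calo(1)$. Give the entries of the $j$th column weighted degree $\omega_j$, and write
\begin{equation}\label{eps}
\theta=\lambda_1-n\eps .
\end{equation}
Then $A^\theta$ is spanned by the $U$-invariant polynomials whose weighted degree is $1+\eps$ times their degree. The extreme chamber is $0<\eps<\omega_2-1$, and Theorem \ref{main} covers its first half. For $u\in U\setminus\{1\}$ let $\ell(u)$ be the greatest value of $\omega_j-1$ such that $u_{1j}\ne0$, and define $\eps(U)$ by
\[
\frac1{\eps(U)}=\max_{u\ne1}\Big(\frac1{\ell(u)}+\frac1{\ell(u^{-1})}\Big).
\]

\begin{theorem}\label{matrices}
Let $\hU$ be generated along the first row, let $X=\PP(M_{d,n})$ with $d\ge2$ and $n\ge3$, and let $0<\eps<\omega_2-1$. The following are equivalent:
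\begin{enumerate}
\item[(a)] $A^\theta$ is finitely generated, $X^{ss}\ne\emptyset$ and $\phi$ is a categorical quotient;
\item[(b)] $\eps<\eps(U)$.
\end{enumerate}
When they hold, $\phi$ is a geometric quotient. For $\hU=\GG_n$ we have $\eps(U)=1-1/n$.
\end{theorem}

One might hope that finite generation alone holds for all characters, or at least that each $X$ has some character giving finite generation and a non-trivial quotient. Both statements are false.

\begin{theorem}\label{counter}
There is a group \eqref{firstrow} with $n=18$, $\omega_2=2$ and $U$ commutative which has the following properties.
\begin{enumerate}
\item[(a)] On $\PP(M_{d,18})$, for any $d\ge2$, the algebra $A^\theta$ is finitely generated for $\eps\le1/2$, which is the range $\theta\ge h(\lambda^\flat)$. It is not finitely generated for any rational $\eps$ with $1/2<\eps<9/2$.
\item[(b)] On the Grassmannian $\grass_2(\CC^{18})$ with its Pl\"ucker line bundle, for every rational $\theta$, either $A^\theta$ is not finitely generated or $\Proj A^\theta$ has at most one point.
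\end{enumerate}
\end{theorem}

\begin{rem}
We do not determine, for each individual action, all the characters for which $A^\theta$ is finitely generated. In particular, for $\GG_n$ our results concern subalgebras of the algebra of invariant jet differentials of \cite{De}, and we make no claim about the whole algebra.
\end{rem}

The method of \cite{BK} is to compactify $\GL(n)/\hU$ and show that the boundary is unstable. We work instead with one irreducible representation at a time. In weights at least $\tau_I(\mu)$, the module $V_\mu$ agrees with the sections of a line bundle over an open part of the flag variety which is a trivial principal $U$-bundle. This gives finite generation and also a vanishing theorem for $H^1(U,V_\mu)$, and the vanishing theorem controls the geometry of $\phi$.

In \S2 we collect some tools, and in \S3 we study invariants on flag varieties. Theorems \ref{main} and \ref{general} are proved in \S4. In \S5 we prove Corollary \ref{jets} and Theorem \ref{matrices}, and \S6 contains the example of Theorem \ref{counter}.

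\section{Tools from reductive and non-reductive invariant theory}

We keep the notation $G,\lambda,U,H,T,N$ of the introduction. Varieties are irreducible, algebras are commutative, and all representations and cohomology groups are rational. `Weight' without qualification means weight for $\lambda$.

\begin{lemma}\label{cone}
Let $S$ be a finitely generated algebra graded by a lattice $\Lambda$, and let $C$ be a rational polyhedral convex cone in $\Lambda\otimes\mathbb R$. Then $\bigoplus_{c\in C\cap\Lambda}S_c$ is finitely generated.
\end{lemma}

\begin{proof}
It is the algebra of invariants of a torus acting on $S\otimes\CC[(-C)\cap\Lambda]$, and the second factor is finitely generated by Gordan's lemma.
\end{proof}

Let $F=G/B^-$. For each character $\mu$ of $T$ let $\call_\mu$ be the homogeneous line bundle on $F$ with $T$-weight $\mu$ at the base point $o$. Its space of sections is $V_\mu$ if $\mu$ is dominant and zero otherwise. Put $\calm=\bigoplus_\mu H^0(F,\call_\mu)$. Let $\hgt(\mu)$ be the pairing of $\mu$ with the sum of the positive coroots. The following facts are due to Had\v ziev, Grosshans and Popov; see \cite{Po} and \cite[\S\S9, 15]{Gr}.

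\begin{prop}\label{contraction}
The algebra $\calm$ is finitely generated. If $S$ is a finitely generated $G$-algebra, then $S^N$ is finitely generated. The sums of the isotypic components of $S$ of height at most $k$, for $k=0,1,\dots$, form an algebra filtration, and there is a natural isomorphism of $G$-algebras
\[
\gr S\cong\bigoplus_\mu S^N_\mu\otimes V_\mu\subseteq S^N\otimes\calm,
\]
where $S^N_\mu$ is the subspace of $S^N$ of $T$-weight $\mu$.
\end{prop}

Let $H$ act on the variety $U$, with $U$ acting by left translation and $\CC^*$ by conjugation.

\begin{defn}
Let $S$ be a finitely generated $H$-algebra with an $H$-invariant grading by a lattice. A \emph{slice} for $S$ is an $H$-equivariant algebra homomorphism $\sigma:\calo(U)\to S$ with image in degree zero.
\end{defn}

The next lemma is a graded form of a criterion of Greuel and Pfister \cite{GP}. Local trivialisations of this kind also underlie \cite{BDHK2,HHJ}.

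\begin{lemma}\label{slice}
A slice for $S$ exists if and only if $H^1(U,S)=0$. A slice induces an isomorphism $\calo(U)\otimes S^U\cong S$, and in particular $S^U$ is then finitely generated.
\end{lemma}

\begin{proof}
A slice gives a $U$-equivariant morphism $\Spec S\to U$. If $Z$ is its fibre over $1$, the action map $U\times Z\to\Spec S$ is an isomorphism. So $S^U\cong\calo(Z)$ and $S\cong\calo(U)\otimes S^U$. Hence $H^1(U,S)=0$, since $H^1(U,\calo(U))=0$.

Conversely, take a basis of $\lieu$ consisting of weight vectors in order of increasing weight, and let $\xi_1,\xi_2,\dots$ be the corresponding exponential coordinates on $U$. The weights on $\lieu$ are positive, so the Baker--Campbell--Hausdorff formula gives $u\xi_i-\xi_i\in\CC[\xi_1,\dots,\xi_{i-1}]$ for $u\in U$. Suppose that $\sigma$ has been defined on this subalgebra. Then $u\mapsto\sigma(u\xi_i-\xi_i)$ is a cocycle, and so it has the form $u\mapsto uf-f$ with $f\in S$. The coboundary map preserves degree and weight, so we may take $f$ to have degree zero and the same weight as $\xi_i$. Setting $\sigma(\xi_i)=f$ extends $\sigma$ equivariantly.
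\end{proof}

\section{Invariants on flag varieties}

The complement of the big cell $No$ in $F$ is the union of the Schubert divisors $D_\alpha=\overline{Ns_\alpha o}$, one for each simple root. The bundle $\call_\mu$ has an $N$-invariant rational section $p_\mu$ of $T$-weight $\mu$, with divisor $\sum_\alpha\pair\mu{\alpha^\vee}D_\alpha$. Fix a transverse set $I$ and put
\[
F_I=F\setminus\bigcup_{\alpha\in I}D_\alpha,\qquad\calm_I=\bigoplus_\mu H^0(F_I,\call_\mu).
\]
Here $F_I$ is the inverse image of the big cell $\Omega_I$ of $G/Q_I^-$. The algebra $\calm_I$ is finitely generated, because it equals $\calm[1/p_\nu]$ for any dominant $\nu$ with $\pair\nu{\alpha^\vee}>0$ exactly when $\alpha\in I$.

\begin{lemma}\label{bigcell}
The algebra $\calm_I$, graded by $\mu$, has a slice.
\end{lemma}

\begin{proof}
Let $\mathfrak n_I$ be the sum of the root spaces for the positive roots which involve an element of $I$, so that $\mathrm{Lie}\,G=\mathfrak n_I\oplus\mathrm{Lie}\,Q_I^-$. The exponential map identifies $\mathfrak n_I$ with $\Omega_I$. Since $I$ is transverse, all the weights on $\mathfrak n_I$ are positive, and the projection $\lieu\to\mathfrak n_I$ is injective. Choose a $\lambda$-invariant complement $\mathfrak s$ to its image. The map
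\[
U\times\mathfrak s\to\Omega_I,\qquad(u,y)\mapsto u\exp(y)Q_I^-
\]
is $\CC^*$-equivariant and has invertible differential at $(1,0)$. Both sides are affine spaces with positive weights, so it is an isomorphism by the graded Nakayama lemma. The composite $F_I\to\Omega_I\to U$ gives the slice.
\end{proof}

The following estimate is a geometric form of the first step of the Bernstein--Gelfand--Gelfand resolution \cite{BGG}.

\begin{lemma}\label{order}
Let $f\in H^0(F_I,\call_\mu)$ be nonzero of weight $w$. Then for $\alpha\in I$
\[
\ord_{D_\alpha}f\ \ge\ \frac{w-\pair{s_\alpha\mu}\lambda}{\pair\alpha\lambda}.
\]
Hence $f$ extends to $F$ if $w\ge\tau_I(\mu)$, and the extension vanishes on $F\setminus F_I$ if $w>\tau_I(\mu)$.
\end{lemma}

\begin{proof}
Write $N=N'N_\alpha$, where $N_\alpha$ is the root subgroup, with coordinate $x_\alpha$, and $N'$ is the product of the other positive root subgroups. The closure of $N_\alpha o$ is a projective line. The action map $N'\times\PP^1\to F$ is an open embedding, and its image meets $D_\alpha$ in the locus $x_\alpha=\infty$.

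Write $f=\psi p_\mu$ with $\psi\in\calo(No)$ of weight $w-\pair\mu\lambda$. The function $x_\alpha$ has weight $-\pair\alpha\lambda$, and all the weights on $\calo(N')$ are at most zero. So the degree of $\psi$ in $x_\alpha$, which is its order of pole along $D_\alpha$, is at most $(\pair\mu\lambda-w)/\pair\alpha\lambda$. The result follows, since $\ord_{D_\alpha}p_\mu=\pair\mu{\alpha^\vee}$ and $s_\alpha\mu=\mu-\pair\mu{\alpha^\vee}\alpha$.
\end{proof}

\begin{prop}\label{vanishing}
If $\mu$ is dominant and $w\ge\tau_I(\mu)$, then
\[
(V_\mu)^U_w=H^0(F_I,\call_\mu)^U_w\qquad\text{and}\qquad H^1(U,V_\mu)_w=0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{order} all the weights of $W=H^0(F_I,\call_\mu)/V_\mu$ are less than $\tau_I(\mu)$. This gives the first statement. By Lemmas \ref{bigcell} and \ref{slice} we have $H^1(U,H^0(F_I,\call_\mu))=0$. So $H^1(U,V_\mu)$ is a graded quotient of $W^U$, which gives the second.
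\end{proof}

\section{Proof of the main theorems}

We prove Theorem \ref{general} in \S\S4.1--4.3. The definition of $\theta_0$ is used only in the following form:
\begin{equation}\label{key}
\text{if $V_\mu$ occurs in $R_m$, then $\tau_I(\mu)\le m\theta_0$ for some transverse $I$.}
\end{equation}

\subsection{Finite generation}
Let $\theta\ge\theta_0$, and give $A^{\ge\theta}$ the filtration induced by the height filtration of $R$. Each $R_m$ is the direct sum of its isotypic components, so Proposition \ref{contraction} gives
\[
\gr A^{\ge\theta}\cong\bigoplus_{m,\,\mu,\ w\ge m\theta}(R_m)^N_\mu\otimes(V_\mu)^U_w .
\]
For transverse $I$ let $S_I$ be the sum of those terms with $w\ge\tau_I(\mu)$. By \eqref{key} every nonzero term lies in some $S_I$.

By Lemmas \ref{bigcell} and \ref{slice} the algebra $R^N\otimes\calm_I^U$ is finitely generated. It is graded by $(m,\mu)$ on the first factor and by $(\mu',w)$ on the second. By Proposition \ref{vanishing}, $S_I$ is the part of this algebra with degrees in the rational polyhedral cone
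\[
\mu=\mu',\qquad w\ge m\theta,\qquad w\ge\pair{s_\alpha\mu}\lambda\quad(\alpha\in I).
\]
So $S_I$ is a finitely generated algebra by Lemma \ref{cone}. Thus $\gr A^{\ge\theta}$ is the sum of finitely many finitely generated subalgebras, and is itself finitely generated. Lifts of homogeneous generators generate $A^{\ge\theta}$, by induction on the height. Finally $A^\theta$ is finitely generated by Lemma \ref{cone}. This proves (i).

\subsection{The quotient map}
From now until the end of \S4.3 we assume that $\theta>\theta_0$.

\begin{lemma}\label{local}
If $f\in R^U$ is bihomogeneous of slope greater than $\theta_0$, then $R_f$, graded by $m$, has a slice.
\end{lemma}

\begin{proof}
By \eqref{key} and Proposition \ref{vanishing} we have $H^1(U,R_m)_w=0$ whenever $w\ge m\theta_0$. Multiplication by a high power of $f$ moves any given bidegree into this range. Cohomology commutes with direct limits, so $H^1(U,R_f)=H^1(U,R)_f=0$. Now apply Lemma \ref{slice}.
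\end{proof}

For such an $f$ we obtain an $H$-equivariant isomorphism
\begin{equation}\label{product}
X_f\cong U\times Z_f,\qquad Z_f=\Spec\,(R_f^U)_0,
\end{equation}
where $X_f=\{f\ne0\}$ and the subscript $0$ refers to the degree $m$. The closed $H$-invariant subsets of $X_f$ are the products of $U$ with the closed $\CC^*$-invariant subsets of $Z_f$. If $f\in A^\theta$, then over the open subset $\{f\ne0\}$ of $\Proj A^\theta$ the morphism $\phi$ is the composite
\[
X_f\to Z_f\to\Spec\calo(Z_f)^{\CC^*}.
\]
By classical GIT for $\CC^*$ this is a good quotient by $H$. Being a good quotient is local on the target, so (ii) follows.

\subsection{The Hilbert--Mumford criterion}
We first construct invariants of the greatest possible slope. The passage to a flag variety in the proof is a version of Bogomolov's description of unstable vectors \cite{Bo}.

\begin{lemma}\label{top}
If $w^+(x)>\theta_0$, then some element of $R^U$ of slope $w^+(x)$ is nonzero at $x$.
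\end{lemma}

\begin{proof}
Let $z=\lim_{t\to0}\lambda(t)x$. A bihomogeneous element of $R$ of positive degree is nonzero at $z$ exactly when it is nonzero at $x$ and has slope $w^+(x)$. So it is enough to find a bihomogeneous invariant of positive degree which is nonzero at $z$.

Let $\bar R$ be the quotient of $R$ by the ideal of $\overline{Gz}$. Among the submodules $V_\mu\subseteq\bar R_m$ with $m>0$, choose one for which $\hgt(\mu)/m$ is least. The minimum exists because $\bar R^N$ is finitely generated. Lift this submodule to $R_m$. Evaluation at $z$ is a nonzero linear form on $V_\mu$, since $V_\mu$ does not vanish on $Gz$. It is supported on the weight space of weight $w=mw^+(x)$.

Every component of $\mathrm{Sym}^kV_\mu$ other than $V_{k\mu}$ has height less than $k\hgt(\mu)$, and therefore maps to zero in $\bar R_{km}$. These components make up the ideal of the image of $F$ in $\PP(V_\mu^*)$. So evaluation at $z$ is proportional to evaluation at some point $y\in F$. The set of such points is closed and $\lambda$-invariant, so we may take $y$ to be fixed by $\lambda$. Then $\lambda$ acts on the fibre of $\call_\mu$ at $y$ with weight $w$.

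By \eqref{key} there is a transverse $I$ with $\tau_I(\mu)<w$. Some section of $\call_\mu$ of weight $w$ is nonzero at $y$, so $y\in F_I$ by Lemma \ref{order}. By Lemmas \ref{bigcell} and \ref{slice}, $H^0(F_I,\call_\mu)$ is generated over $\calo(F_I)$ by $U$-invariants. Hence some $U$-invariant weight vector $f\in H^0(F_I,\call_\mu)$ is nonzero at $y$. Its weight must be $w$, so $f\in V_\mu^U\subseteq R_m^U$ by Lemma \ref{order}. This invariant is nonzero at $z$.
\end{proof}

By Lemma \ref{top}, the set $\{w^+>\theta\}$ is the union of the $X_f$ for $f\in R^U$ of slope greater than $\theta$. For such an $f$ we have $(A^{\ge\theta})_f=R_f^U$, so $Z_f$ is the open subset $\{f\neq0\}$ of $\Proj A^{\ge\theta}$. Thus (iv) follows from \eqref{product}.

We turn to (iii). A point of $X^{ss}$ clearly satisfies $w^-(ux)\le\theta\le w^+(ux)$ for all $u$. Suppose that $x$ satisfies these inequalities but $x\notin X^{ss}$. Consider the slopes of the bihomogeneous elements of $R^U$ which are nonzero at $x$. Taking products shows that they form an interval in $\mathbb Q$. This interval contains $w^+(x)\ge\theta$ by Lemma \ref{top}, and it does not contain $\theta$. So all these elements lie in $A^{\ge\theta}$. That algebra is finitely generated, so one of them, say $g$, has least slope $\theta'$, and $\theta'>\theta$.

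Choose a slice for $R_g$, and choose $u\in U$ so that $ux\in\{1\}\times Z_g$ in \eqref{product}. Let $f\in R_{m,w}$ be nonzero at $ux$. In $R_g\cong\calo(U)\otimes R_g^U$, evaluate the first factor at $1\in U$. This sends $f$ to an element $f'/g^k$ of the same bidegree, with $f'\in R^U$ nonzero at $ux$ and hence at $x$. We may take $k>0$. Since $f'$ has slope at least $\theta'$ and $g$ has slope $\theta'$, we get $w\ge m\theta'$. Thus $w^-(ux)\ge\theta'>\theta$, a contradiction. This proves the description of $X^{ss}$.

The functions $w^\pm$ take only finitely many values, since each value is the slope of a generator of $R$. So a point of $X^s$ is also semistable for all characters close to $\theta$. It follows that $x\in X^s$ if and only if there are elements of $R^U$ of slopes on both sides of $\theta$ which are nonzero at $x$. For $f\in A^\theta$ this says that $X^s\cap X_f=U\times Z_f^s$, where $Z_f^s$ is the set of points of $Z_f$ at which functions of both positive and negative weight are nonzero. This set is the stable locus for $\CC^*$ acting on $Z_f$, so the rest of (iii) follows from classical GIT. The proof of Theorem \ref{general} is complete. \qed

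\subsection{Groups generated along the first row}
Let $\hU$ be as at \eqref{firstrow}, and let $\alpha_1$ be the first simple root of $\SL(n)$. The Lie algebra of $Q^-_{\{\alpha_1\}}$ is defined by the vanishing of the entries $(1,j)$ for $j\ge2$. These entries are coordinates on $\lieu$, and $\lambda_1>\lambda_2$, so $\{\alpha_1\}$ is transverse. For $\mu\in\Delta$ we have
\[
\pair{s_{\alpha_1}\mu}\lambda\le\tfrac12\pair{\mu+s_{\alpha_1}\mu}\lambda=\pair\mu{\lambda^\flat}\le h(\lambda^\flat).
\]
Hence $\theta_0\le h(\lambda^\flat)$, and parts (i)--(iv) of Theorem \ref{main} follow.

For any $(\omega_1,\dots,\omega_n)$ we obtain a group \eqref{firstrow} by taking all the $p_{i,j}$ to be zero, and it contains the root subgroup $N_{\alpha_1}$. So the last assertion of Theorem \ref{main} is a special case of the following.

\begin{prop}\label{sharp}
Let $G$ be semisimple, and suppose that $U$ contains the root subgroup $N_\alpha$ of a simple root $\alpha$. Let $E$ be a representation of $G$ with finite kernel. Let $X$ be the closure of the image of $G$ in $\PP(\End E\oplus\CC)\supseteq\End E$, with $G$ acting by right translation and $L=\calo(1)$. Then $X$ has the same weight polytope as $E$, and $\phi$ is not surjective when $0<\theta<h(\frac12(\lambda+s_\alpha\lambda))$.
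\end{prop}

\begin{proof}
The linear forms on $\End E\oplus\CC$ span a sum of copies of $E$ together with an invariant coordinate $e$. The algebra $R$ is finite over the subalgebra they generate, and the weight polytope of $E$ contains $0$. This gives the first claim. The open set $X_e$ is the image $\bar G$ of $G$, since this is closed in $\SL(E)$.

The one-parameter subgroup $\lambda'=\frac12(\lambda+s_\alpha\lambda)$ is dominant, so $h(\lambda')=\pair\mu{\lambda'}$ for some summand $V_\mu$ of $E$. Let $V'\subseteq V_\mu$ be the sum of the $T$-weight spaces for the weights $\mu-j\alpha$. It is an irreducible module for the copy of $\mathfrak{sl}_2$ attached to $\alpha$, and the other simple root vectors annihilate it. So a nonzero $\mathfrak{sl}_2$-invariant $v\in V'\otimes V'$ is $N$-invariant, and its $T$-weight is $\mu+s_\alpha\mu$.

Choose a linear form $\xi$ with $\xi(v)=1$, and put $p(x)=\xi((x\otimes x)v)$ for $x\in\End E$. Then $p\in R_2^U$ has slope $h(\lambda')$, and $p(\alpha^\vee(t))=1$ for all $t$. Some $f=p^ie^j$ with $i,j>0$ has slope $\theta$. Over the open subset $\{f\neq0\}$ of $\Proj A^\theta$ the morphism $\phi$ is
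\[
X_f=\{g\in\bar G:p(g)\ne0\}\to\Spec\calo(X_f)^H .
\]

An $N_\alpha$-invariant vector in a $G$-module involves only non-negative weights of $\alpha^\vee$. So $\psi(\alpha^\vee(t))$ is a polynomial in $t$ for every $\psi\in\calo(\bar G)^U[1/p]$. Evaluating at $t=0$ defines a point $y\in\Spec\calo(X_f)^H$.

Now let $g\in X_f$. Let $v'$ be a highest weight vector of $V_{2\rho}$, where $2\rho$ is the sum of the positive roots; this is a representation of $\bar G$. Choose a linear form $\eta$ with $\eta(gv')\ne0$, and put $\psi(x)=\eta(xv')$. Both $\psi$ and $p$ are $U$-invariant of positive weight, so $\psi^k/p^l$ is $H$-invariant for some $k,l>0$. This function is nonzero at $g$. It vanishes at $y$, because $\psi(\alpha^\vee(t))=t^2\psi(1)$. Hence $\phi(g)\ne y$, and $y$ is not in the image of $\phi$.
\end{proof}

\section{Jet differentials and spaces of matrices}

\subsection{The reparametrisation group}
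The $i$th row of the matrix of a jet $u(z)\in\GG_n$ lists the coefficients of $u(z)^i$ modulo $z^{n+1}$. So $\lieu$ has a basis $\xi_1,\dots,\xi_{n-1}$ in which $\xi_r$ has entry $i$ in position $(i,i+r)$, for $1\le i\le n-r$, and zeros elsewhere.

\begin{proof}[Proof of Corollary \ref{jets}]
We claim that $\{\alpha_j\}$ is transverse for every simple root $\alpha_j$. The $\xi_r$ have distinct weights, so it is enough to see that none of them lies in $\mathrm{Lie}\,Q^-_{\{\alpha_j\}}$. For $i=\max(1,j+1-r)$ we have $i\le j<i+r\le n$, and the entry $(i,i+r)$ of $\xi_r$ is nonzero. This proves the claim.

Let $\mu$ be dominant, and put $m_j=\pair\mu{\alpha_j^\vee}$. Since $\pair{\alpha_j}\lambda=n$, we have
\[
\tau_{\{\alpha_j\}}(\mu)=\pair\mu\lambda-nm_j,\qquad
\pair\mu\lambda=\frac n2\sum_j j(n-j)m_j\le\frac{n^3-n}{12}\,n\max_jm_j .
\]
Choosing $j$ with $m_j$ greatest gives $\theta_0\le(1-\frac{12}{n^3-n})h(\lambda)$, and Theorem \ref{general} applies.
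\end{proof}

\subsection{The exact bound}
Let $\hU$ be any group \eqref{firstrow}, and let $d\ge2$ and $n\ge3$. We call $\omega_j-1$ the \emph{excess} of an entry in the $j$th column, and put $\delta(t)=\diag(t^{\omega_j-1})$. A function on an invariant open subset of $M_{d,n}$ has \emph{type} $(a,k)$ if
\[
f(c\,x\,u\,\delta(t))=c^at^kf(x)\qquad(c,t\in\CC^*,\ u\in U).
\]
With the notation \eqref{eps}, $A^\theta$ is spanned by the polynomials of type $(a,\eps a)$.

Let $M^\circ$ be the set of matrices of rank at least two with nonzero first column. Write $e_1$ for the row vector $(1,0,\dots,0)$. Each row vector with first entry $1$ equals $e_1u$ for a unique $u\in U$. So if $x\in M^\circ$ and $x_{i1}\ne0$, a unique scalar and a unique element of $U$ turn the $i$th row of $x$ into $e_1$. The other rows then give a point of
\[
\CC^{d-1}\times(\CC^{(d-1)(n-1)}\setminus\{0\}),
\]
and $\delta$ acts trivially on the first factor and with positive weights on the second.

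Thus $\PP(M^\circ)$ has a geometric quotient $Y$ by $H$, as in \cite{BDHK2}, and the first column defines a locally trivial bundle $\pi:Y\to\PP^{d-1}$ of weighted projective spaces. When $k$ is divisible by $\omega_j-1$ for all $j\ge2$, the functions of type $(a,k)$ form a line bundle $\call(a,k)$ on $Y$. We have $\call(1,0)=\pi^*\calo(1)$, and $\call(0,k)$ is $\pi$-ample for $k>0$. So the $\mathbb Q$-line bundle $\call(1,\eps)$ is ample for small $\eps>0$.

\begin{prop}\label{ample}
For $\eps>0$ the bundle $\call(1,\eps)$ is ample if and only if $\eps<\eps(U)$.
\end{prop}

\begin{proof}
The torus $(\CC^*)^d$ acts on $Y$ by scaling the rows. By Borel's fixed point theorem, applied to the Chow variety, every curve on $Y$ is numerically equivalent to an effective sum of invariant irreducible curves. Let $C$ be an invariant irreducible curve. If $\pi$ contracts $C$, then $\call(1,\eps)\cdot C>0$. Otherwise $\pi(C)$ is a coordinate line, and we may assume that it is the line for the first two coordinates.

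A point of $C$ over $[1:1:0:\dots:0]$ is represented by a matrix $x\in M^\circ$ with rows $e_1,e_1u,r_3,\dots,r_d$, where $u\in U$ and each $r_i$ has first entry zero. Let $x(t)$ be obtained by multiplying the second row by $t$. This parametrises $C$ birationally. Consider the rational section of the pullback of $\call(a,k)$ to $\PP^1$ which takes the value $1$ at each $x(t)$. It has no zeros or poles on $\CC^*$. To find its orders at $0$ and $\infty$ we replace $x(t)$, on a ramified cover, by a representative which has a limit in $M^\circ$.

Let $\ell'\ge\omega_2-1$ be the greatest excess of a nonzero entry of $xu^{-1}$. The matrix $t^{-1}x(t)u^{-1}\delta(t^{1/\ell'})$ has second row $e_1$. As $t\to\infty$ its other rows tend to vectors with first entry zero, not all of which vanish. So it has a limit in $M^\circ$. Our section takes the value $t^{-a+k/\ell'}$ on this matrix, and so has order $a-k/\ell'$ at $\infty$.

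Suppose that some $r_i$ is nonzero. Then $x(0)\in M^\circ$, and the order at $0$ is zero. So
\begin{equation}\label{deg1}
\call(1,\eps)\cdot C=1-\frac\eps{\ell'}\ge1-\frac\eps{\omega_2-1}.
\end{equation}
Suppose instead that all the $r_i$ are zero. Then $u\ne1$ and $\ell'=\ell(u^{-1})$. The matrix $x(t)\delta(t^{-1/\ell(u)})$ has a limit in $M^\circ$ as $t\to0$, so the order at $0$ is $-k/\ell(u)$. So
\begin{equation}\label{deg2}
\call(1,\eps)\cdot C=1-\eps\Big(\frac1{\ell(u)}+\frac1{\ell(u^{-1})}\Big).
\end{equation}

Every $u\ne1$ gives a curve of degree \eqref{deg2}, so $\call(1,\eps)$ is not ample for $\eps\ge\eps(U)$. Taking $u$ with first row $(1,1,0,\dots,0)$ shows that $\eps(U)<\omega_2-1$. Hence $\call(1,\eps(U))$ is nef, by \eqref{deg1} and \eqref{deg2}. For $0<\eps<\eps(U)$ the class $\call(1,\eps)$ is a positive combination of this nef class and an ample class, and so is ample.
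\end{proof}

\begin{proof}[Proof of Theorem \ref{matrices}]
The complement of $M^\circ$ has codimension at least two, so $A^\theta$ is the section ring of $\call(1,\eps)$ on $Y$. Since $0<\eps<\omega_2-1$, every non-constant monomial occurring in an element of $A^\theta$ involves both the first column and some other column. A matrix of rank one with nonzero first column can be moved by $U$ so that all its other columns vanish. Therefore $X^{ss}\subseteq\PP(M^\circ)$, and $X^{ss}/H$ is an open subset $Y'$ of $Y$.

If (b) holds then $\call(1,\eps)$ is ample. So $A^\theta$ is finitely generated, $Y'=Y\cong\Proj A^\theta$, and $\phi$ is the geometric quotient map. If (a) holds then $\phi$ induces an isomorphism $Y'\cong\Proj A^\theta$. So $Y'$ is non-empty and complete, and hence equals $Y$. Then $\call(1,\eps)$ is ample, and (b) follows from Proposition \ref{ample}.

For $\GG_n$ the number $\ell(u)+1$ is the degree of the polynomial of degree at most $n$ representing $u$. If $\ell(u)=1$ then $u=z+cz^2$ with $c\ne0$. The coefficient of $z^{j+1}$ in $u^{-1}$ is then $(-c)^j$ times the $j$th Catalan number, so $\ell(u^{-1})=n-1$. If neither $\ell(u)$ nor $\ell(u^{-1})$ is $1$, the sum of their reciprocals is at most $1$. Hence $1/\eps(U)=1+1/(n-1)$.
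\end{proof}

\section{Failure of finite generation beyond the bound}

We use Roberts' counterexample to Hilbert's fourteenth problem \cite{Ro}, in the following form \cite{AC,DF}: the kernel of the derivation
\begin{equation}\label{roberts}
x_1^3\frac\partial{\partial t_1}+x_2^3\frac\partial{\partial t_2}+x_3^3\frac\partial{\partial t_3}+(x_1x_2x_3)^2\frac\partial{\partial t_4}
\end{equation}
of $\CC[x_1,x_2,x_3,t_1,\dots,t_4]$ is not finitely generated. We make its coefficients quadratic by adding variables; similar devices are used to obtain linear counterexamples in \cite{AC,Fr}. The quadratic derivation then comes from a local algebra, whose unipotent units act on projective space as in the work of Hassett and Tschinkel \cite{HT}.

\subsection{The group}
Let $V$ have coordinates $x_0,\dots,x_3,z_1,\dots,z_4$, and let $V'$ have coordinates $y_1,\dots,y_9$. Define a quadratic map $q:V\to V'$ by
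\[
q_i=x_iz_i,\quad q_4=z_3z_4,\quad q_{4+i}=x_0z_i-x_i^2,\quad q_8=x_0z_4-z_1z_2,\quad q_9=0,
\]
where $i=1,2,3$. Assign an excess to each coordinate, and to the corresponding basis vector, as follows.
\[
\begin{array}{c|ccccccccc}
\text{coordinate}&x_0&x_i&z_i&z_4&y_i&y_4&y_{4+i}&y_8&y_9\\ \hline
\text{excess}&1&2&3&5&5&8&4&6&9
\end{array}
\]
Then $q_j$ is homogeneous of the same excess as $y_j$. Give $J=V\oplus V'$ the commutative product with $v^2=q(v)$ for $v\in V$ and $JV'=0$. All triple products vanish, so $\CC\oplus J$ is a commutative associative unital algebra of dimension $18$, graded by excess.

Identify $\CC\oplus J$ with the space of row vectors, ordering the basis by increasing excess. Let $U=1+J$ act by multiplication, and let $t\in\CC^*$ act on the basis vector $e_i$ by $t^{\omega_i}$, where $\omega_i-1$ is its excess. The element of $U\rtimes\CC^*$ with first row $a_1+a'$, where $a'\in J$, has $i$th row $a_1^{\omega_i}e_i+a_1^{\omega_i-1}e_ia'$. So this group has the form \eqref{firstrow}, with $\omega_2=2$ and $|\omega|=89$.

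\subsection{The invariants}
Let $D=\sum_jq_j\,\partial/\partial y_j$, acting on $\calo(J)$. Its kernel $K$ is bigraded by degree and excess.

\begin{lemma}\label{kernel}
There is an isomorphism $\calo(M_{2,18})^{\SL(2)\times U}\cong K$ which halves the degree and preserves the excess.
\end{lemma}

\begin{proof}
The matrices with zero first column have codimension two, so we may remove them. Using $\SL(2)$ we may then make the first column equal to $(1,0)^T$, so that the rows are $r_1\in1+J$ and $r_2\in J$. The stabiliser of this column acts by $r_1\mapsto r_1+tr_2$. The quotient of $(1+J)\times J$ by $U$ is $J$, by way of $v=r_2r_1^{-1}$, and the stabiliser acts on it by
\[
v\mapsto v(1+tv)^{-1}=v-tv^2 .
\]
This is the flow of $-D$. So $f\mapsto f(1,v)$ is the required isomorphism. The statement on gradings holds because an $\SL(2)$-invariant of degree $2k$ has degree $k$ in each row.
\end{proof}

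\begin{lemma}\label{notfg}
The algebra $K[1/(x_0y_9)]$ is not finitely generated.
\end{lemma}

\begin{proof}
This algebra is the kernel of $D$ on $S=\calo(J)[1/(x_0y_9)]$. In $\calo(V)[1/x_0]$ we may use $q_5,\dots,q_8$ as coordinates in place of $z_1,\dots,z_4$. Modulo $q_5,\dots,q_8$ we have $z_i=x_i^2/x_0$ for $i\le3$, and $z_4=x_1^2x_2^2/x_0^3$. So there are $b_{ij}\in\calo(V)[1/x_0]$ with
\[
x_0q_i=x_i^3+\sum_{j=5}^8b_{ij}q_j\quad(i\le3),\qquad x_0^4q_4=(x_1x_2x_3)^2+\sum_{j=5}^8b_{4j}q_j .
\]
Put $t_i=x_0y_i-\sum_jb_{ij}y_j$ for $i\le3$, and $t_4=x_0^4y_4-\sum_jb_{4j}y_j$. Then $D$ restricts to \eqref{roberts} on $S'=\CC[x_1,x_2,x_3,t_1,\dots,t_4]$, and
\[
S=S'[x_0^{\pm1},y_9^{\pm1},q_5,\dots,q_8,y_5,\dots,y_8]
\]
with the adjoined variables algebraically independent over $S'$. Setting $x_0=y_9=1$ and $q_j=y_j=0$ for $5\le j\le8$ gives a retraction $S\to S'$ which commutes with $D$. So the kernel of \eqref{roberts} is a quotient of $K[1/(x_0y_9)]$.
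\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $\kappa\in\mathbb Q$ let $K^{(\kappa)}\subseteq K$ be spanned by the bihomogeneous elements whose excess is $\kappa$ times their degree. By Lemma \ref{kernel} these are the algebras $A^\theta$ for the Grassmannian of two-dimensional spaces of row vectors. The table shows that $K^{(1)}=\CC[x_0]$ and $K^{(9)}=\CC[y_9]$, and that $K^{(\kappa)}=\CC$ for $\kappa\notin[1,9]$.

Let $1<\kappa<9$, and suppose that $K^{(\kappa)}$, or one of its Veronese subalgebras, is finitely generated. This algebra contains $f=x_0^iy_9^j$ for some $i,j>0$. The part of degree zero of its localisation at $f$ is the part $K'$ of $K_f$ of bidegree $(0,0)$, so $K'$ is finitely generated. The bidegrees $(1,1)$ and $(1,9)$ of $x_0$ and $y_9$ span a sublattice of index $8$ in $\mathbb Z^2$. So the eighth power of every bihomogeneous element of $K_f$ lies in the finitely generated algebra $K''=K'[x_0^{\pm1},y_9^{\pm1}]$.

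Thus $K_f$ is integral over $K''$. Its field of fractions is a subfield of $\CC(J)$, so it is finitely generated, and hence finite over that of $K''$. By the finiteness of integral closure, $K_f$ is a finite $K''$-module. This contradicts Lemma \ref{notfg}, and (b) is proved.

In (a), finite generation for $\eps\le1/2$ is part of Theorem \ref{main}. Suppose that $A^\theta$ is finitely generated for $\PP(M_{d,18})$. Setting the last $d-2$ rows equal to zero maps it onto the corresponding algebra for $d=2$. By Lemma \ref{kernel} the $\SL(2)$-invariants of the latter form the algebra $K^{(2\eps)}$, which is therefore finitely generated. Hence $2\eps\notin(1,9)$.
\end{proof}

\begin{rem}\label{literal}
In terms of $\theta$, finite generation on $\PP(M_{d,18})$ fails for $-10<\theta<62$, and the proof shows that it fails for every Veronese subalgebra as well. The algebra $A^\theta$ for $L=\calo(k)$ is a Veronese subalgebra of $A^{\theta/k}$ for $L=\calo(1)$. So any fixed character, of either sign, gives an algebra which is not finitely generated once $k$ is large. The inequalities defining well-adapted characters in the introduction of \cite{BK} involve only $\omega_1,\dots,\omega_n$. Theorem 1.1 of \cite{BK} therefore cannot hold as stated for all ample $L$: it needs a condition relating the character to $L$, and Theorem \ref{main} supplies one.
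\end{rem}

\end{document}
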